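\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density estimates via the choice of one radius]
{Density estimates \\ for nonlocal phase transitions \\
via the choice of one radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the density estimate of Savin and Valdinoci
for minimizers of the fractional Allen--Cahn energy with
$s\in(0,1/2)$. The minimizer is compared with a pure phase, and its
energy is bounded from above and from below in one suitably chosen
ball. The argument needs no barrier, no Sobolev inequality and no
iteration, and the density constant it gives is independent of the
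potential.
\end{abstract}

\maketitle

Let $n\ge2$ and $s\in(0,1/2)$. The energy of a measurable function
$u:\R^n\to[-1,1]$ in a set $\Omega\subseteq\R^n$ is
$$ \EE(u;\Omega):=\KK(u;\Omega)+\int_\Omega W(u)\,dx,$$
where, writing $\CC\Omega:=\R^n\setminus\Omega$,
$$ \KK(u;\Omega):=\frac12\int_\Omega\int_\Omega
\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy
+\int_\Omega\int_{\CC\Omega}
\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.$$
The double-well potential $W\in C^2([-1,1])$ satisfies
$$ W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0,\qquad
W>0\ \mbox{ in }(-1,1).$$
In particular, for each $\theta\in(-1,1)$ there is $\Lambda_\theta>0$
such that
\begin{equation}\label{well}
(1+t)^2\le\Lambda_\theta\,W(t)\qquad\mbox{for all }t\in[-1,\theta].
\end{equation}
A function $u$ is called a minimizer in $\Omega$ when $\EE(u;\Omega)$
is finite and does not exceed $\EE(v;\Omega)$ for any
$v:\R^n\to[-1,1]$ equal to $u$ in $\CC\Omega$. It is then also a
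minimizer in each $\Omega'\subseteq\Omega$, since the terms of
$\EE(\cdot\,;\Omega)$ missing from $\EE(\cdot\,;\Omega')$ only involve
values in $\CC\Omega'$. Minimizers are locally H\"older continuous in
the interior of $\Omega$, and pointwise values refer to the continuous
representative.

This energy models two coexisting phases with long range interactions.
At large scales its interfaces approach the nonlocal minimal surfaces
of~\cite{CRS}, see~\cite{SVG}. The following theorem of Savin and
Valdinoci \cite{SV1,SV2} is what makes this convergence locally uniform.

\begin{thm}\label{DE}
Let $\theta_1,\theta_2\in(-1,1)$, and let $u$ be a minimizer in $B_R$
with $u(0)>\theta_1$. If $R\ge\overline R$, then
$$ \big|\{u>\theta_2\}\cap B_R\big|\ge\overline c\,R^n.$$
Here $\overline c>0$ depends only on $n$ and $s$, while $\overline R$
depends only on $n$, $s$, $W$, $\theta_1$ and $\theta_2$.
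\end{thm}

In \cite{SV1,SV2} the constant $\overline c$ is also allowed to depend
on $W$. Both papers follow the scheme introduced by Caffarelli and
C\'ordoba~\cite{CC} for the local model. One builds a barrier with a
precise decay, compares it with $u$, and obtains a recursive inequality
for the volume of a superlevel set, by means of the fractional Sobolev
inequality in~\cite{SV1} and of an estimate on the interaction of sets
in~\cite{SV2}. The inequality is iterated, and a separate energy bound
is used to change the level. This approach has been extended to
heterogeneous media in~\cite{CV} and to degenerate potentials
in~\cite{DFGV1,DFGV2}. A different one, which applies to stable
solutions, rests on the monotonicity formula for the extended problem
and on a $BV$ estimate~\cite{CCS}. For nonlocal minimal surfaces that
need not be minimizing, see~\cite{KT}.

In this note we replace the volume of a superlevel set with
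$$ M(t):=\int_{B_t}(1+u)^2\,dx.$$
The cost of setting $u$ equal to $-1$ in a ball is quadratic in $1+u$,
just like $M$, and this is why no barrier is needed. We select a radius
$r$ beyond which $M$ grows slowly. The energy in $B_r$ is then at most
$Cr^{-2s}M(r)$, and the theorem can be read off from this one
inequality: the potential term shows that $\{u>\theta_2\}$ carries a
fixed fraction of $M(r)$, and the interaction term shows that
$M(r)\ge cr^n$. As in~\cite{SV1}, the range $s\in[1/2,1)$, which is
covered by~\cite{SV2}, is not treated.

The ingredients have known antecedents. Cutting off sharply along a
sphere and averaging over its radius is the device used for sets
in~\cite[Theorem~4.1]{CRS}. Here it produces a Caccioppoli inequality
with a tail, of the kind studied in~\cite{DKP}. Selecting a scale that
controls all larger ones is common in blow-up arguments, see for
instance~\cite{Se}. Our lower bound for $\KK$ is a localized form of
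the elementary \cite[Lemma~A.1]{SV2}.

The only result quoted in the proof is the interior H\"older estimate,
which serves, as in~\cite{SV2}, to turn the hypothesis on $u(0)$ into
an integral one. An appendix shows how to do without it.
\bigskip

\begin{proof}[Proof of Theorem~\ref{DE}]
In this proof, $C$, $C_1$ and $c$ are positive constants depending only
on $n$ and $s$. Raising $\theta_2$ strengthens the claim, so we assume
that $\theta_2\ge0$.

The interior H\"older estimate\footnote{See \cite[Theorem~6.4 and
Proposition~7.5]{Co}, where the potential is only required to be
bounded. The constraint $|v|\le1$ on the competitors is immaterial: if
$W$ is extended by zero, truncation at $\pm1$ does not increase the
energy. Thus the proof of Theorem~\ref{DE} works for any bounded Borel
function $W\ge0$ which vanishes at $\pm1$ and satisfies~\eqref{well}.}
states that a minimizer in $B_2$ satisfies $|u(x)-u(0)|\le L|x|^\alpha$
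in $B_1$, with $L,\alpha>0$ depending only on $n$, $s$ and $W$. Since
$u(0)>\theta_1>-1$, for $R\ge2$ we get
\begin{equation}\label{start}
M(1)\ge\mu,\qquad\mbox{where }\mu=\mu(n,s,W,\theta_1)>0.
\end{equation}
From here on, minimality is used only through the following bound.

\begin{lemma}\label{tail}
For every $r\in(0,R/2]$,
$$ \EE(u;B_r)\le Cr^n\int_{\CC B_r}\frac{(1+u(y))^2}{|y|^{n+2s}}\,dy.$$
\end{lemma}

To prove it, take $t\in(r,2r)$ and compare $u$ with the function equal
to $-1$ in $B_t$ and to $u$ in $\CC B_t$. This gives
$$ \EE(u;B_r)\le\EE(u;B_t)\le
\int_{\CC B_t}\int_{B_t}\frac{(1+u(y))^2}{|x-y|^{n+2s}}\,dx\,dy.$$
Averaging in $t$, we find
$$ \EE(u;B_r)\le\int_{\CC B_r}(1+u)^2\,h\,dy,\qquad
h(y):=\frac1r\int_r^{\min\{2r,|y|\}}\!\!\int_{B_t}
\frac{dx\,dt}{|x-y|^{n+2s}}.$$
If $|y|\ge4r$, then $|x-y|\ge|y|/2$ in this integral, and so
$h(y)\le Cr^n|y|^{-n-2s}$. If $r<|y|<4r$, we use that $|x-y|\ge|y|-t$
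to bound the integral over $B_t$ by $C(|y|-t)^{-2s}$. As $2s<1$, we
obtain again
$$ h(y)\le\frac Cr\int_0^{3r}\tau^{-2s}\,d\tau\le Cr^{-2s}
\le Cr^n|y|^{-n-2s},$$
and Lemma~\ref{tail} is proved.
\medskip

Next we choose the radius. Let $R_o\ge1$ be a constant, to be fixed
below in terms of $n$, $s$, $W$ and $\theta_2$, and set
$$ P(t):=4\,|B_t|\,(2t/R)^s.$$
We take $\overline R\ge2R_o$ so large that $P(R_o)\le\mu$ whenever
$R\ge\overline R$. Then $M(R_o)\ge P(R_o)$ by~\eqref{start}, whereas
$M(t)\le4|B_t|<P(t)$ for all $t>R/2$. By continuity, there is a largest
$r\in[R_o,R/2]$ such that
\begin{equation}\label{radius}
M(r)=P(r),
\end{equation}
and $M(t)\le P(t)=(t/r)^{n+s}M(r)$ for all $t\ge r$. Hence, by Fubini's
theorem,
$$ \int_{\CC B_r}\frac{(1+u(y))^2}{|y|^{n+2s}}\,dy
\le(n+2s)\int_r^\infty\frac{M(t)}{t^{n+2s+1}}\,dt
\le\frac{n+2s}{s}\,\frac{M(r)}{r^{n+2s}},$$
and Lemma~\ref{tail} yields
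\begin{equation}\label{key}
\KK(u;B_r)+\int_{B_r}W(u)\,dx\le C_1\,r^{-2s}M(r).
\end{equation}

Consider first the potential term in~\eqref{key}, and let
$A:=\{u>\theta_2\}\cap B_r$. By~\eqref{well},
$$ M(r)\le4|A|+\Lambda_{\theta_2}\int_{B_r}W(u)\,dx
\le4|A|+C_1\Lambda_{\theta_2}R_o^{-2s}M(r).$$
We fix $R_o$ so that $C_1\Lambda_{\theta_2}R_o^{-2s}\le1/2$, and
conclude that
\begin{equation}\label{mass}
|A|\ge M(r)/8>0.
\end{equation}

We now turn to the interaction term. Define $\rho>0$ by
$|B_\rho|=8M(r)$. We claim that
\begin{equation}\label{rho}
\rho\ge cr.
\end{equation}
We may suppose that $\rho<r$. Then each $x\in A$ lies in a ball
$B\subseteq B_r$ of radius $\rho$. By Chebyshev's inequality,
$$\big|\{u>-1/2\}\cap B_r\big|\le4M(r)=|B|/2,$$
so $u(y)\le-1/2$ on at least half of $B$. For these $y$ we have
$u(x)-u(y)\ge1/2$ and $|x-y|\le2\rho$. Therefore, using~\eqref{mass},
$$ \KK(u;B_r)\ge\frac12\,|A|\,\frac{|B_\rho|}2\,
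\frac{1}{4\,(2\rho)^{n+2s}}\ge c\,\rho^{-2s}M(r).$$
Comparing with~\eqref{key}, we obtain~\eqref{rho}.

Finally, \eqref{rho} says that $M(r)\ge c|B_r|$. In view
of~\eqref{radius}, this means that $4(2r/R)^s\ge c$, and so $r\ge cR$.
Thus \eqref{mass} gives
\[ \big|\{u>\theta_2\}\cap B_R\big|\ge|A|\ge M(r)/8\ge cr^n
\ge\overline c\,R^n.\qedhere\]
\end{proof}

\section*{Appendix -- The estimate at unit scale}

For the reader who prefers not to rely on regularity theory, we
derive~\eqref{start} directly, by a classical truncation argument in
the manner of De Giorgi and Stampacchia. Here the constants may also
depend on $W$. The hypothesis below holds whenever $u(0)>\theta_1$ and
the origin is a Lebesgue point of $u$.

\begin{lemma}
Let $\theta_1\in(-1,1)$, and let $u$ be a minimizer in $B_2$ such that
$|\{u>\theta_1\}\cap B_\delta|>0$ for every $\delta>0$. Then
$M(1)\ge c\,(1+\theta_1)^{(n+2s)/s}$.
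\end{lemma}

\begin{proof}
For $a\in[-1,\theta_1)$, let
$$ v(x):=\min\{u(x),\,a+2|x|\},\qquad g:=u-v,\qquad
m(a):=\int_{\R^n}g\,dx.$$
The set $E_a:=\{g>0\}$ lies in $B_1$ and has positive measure. Moreover
$m(a)=\int_a^\infty|\{u(x)-2|x|>b\}|\,db$, so $m$ is positive and
Lipschitz, with $m'(a)=-|E_a|$ for a.e.~$a$.

If $g(x)>g(y)$, then $v(x)=a+2|x|$, whence
$v(x)-v(y)\ge-2\min\{|x-y|,1\}$. Expanding the square, we see that, for
all $x$ and $y$,
\begin{multline*}
|v(x)-v(y)|^2+|g(x)-g(y)|^2\\
\le|u(x)-u(y)|^2+4\big(g(x)+g(y)\big)\min\{|x-y|,1\}.
\end{multline*}
Since $\min\{|z|,1\}\,|z|^{-n-2s}$ is integrable, it follows that
$$\KK(v;B_2)+\KK(g;B_2)\le\KK(u;B_2)+Cm(a).$$
By minimality, and because $W$ is Lipschitz,
$\KK(u;B_2)\le\KK(v;B_2)+Cm(a)$. Hence $\KK(g;B_2)\le Cm(a)$.

Now define $\rho$ by $|B_\rho|=2|E_a|$. Then $g$ vanishes on at least
half of every ball of radius $\rho$, and so, by the Cauchy--Schwarz
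inequality,
$$ \KK(g;B_2)=\KK(g;\R^n)\ge c\rho^{-2s}\int_{E_a}g^2\,dx
\ge c\,|E_a|^{-1-2s/n}\,m(a)^2.$$
The two bounds give $-m'\ge c\,m^{n/(n+2s)}$, that is,
$-\big(m^{2s/(n+2s)}\big)'\ge c$ a.e.\ in $(-1,\theta_1)$. Integrating,
we get $m(-1)^{2s/(n+2s)}\ge c(1+\theta_1)$. The claim follows, because
$m(-1)\le\int_{B_1}(1+u)\,dx\le CM(1)^{1/2}$.
\end{proof}

\end{document}
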